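\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\RP}{{\mathbb R\mathbb P}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arccosh}{arccosh}

\title[Dyck's surface and the systolic gap]{Dyck's surface and the
systolic gap above the Klein bottle in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C20; Secondary 53C23}
\keywords{systolic area, nonpositive curvature, Dyck's surface, Voronoi cell}

\begin{document}

\begin{abstract}
We prove that a nonpositively curved closed surface of negative Euler
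characteristic has systolic area greater than $1.06$.  Unless the surface
is the Klein-double $4\RP^2$, we obtain the optimal bound $1.1527\ldots$,
which is the value for Dyck's surface.  The proof combines a second-order
estimate for the average curvature of a disk with shortcuts near the
center of a Voronoi cell.  We also construct a nonpositively curved
Klein-double of systolic area less than $1.288$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian surface which is not simply
connected.  Write $\sys(M)$ for the length of its shortest noncontractible
loop and
\[
\sigma(M)=\frac{\area(M)}{\sys(M)^2}
\]
for its systolic area.

Among nonpositively curved metrics, the infimum of $\sigma$ is known for
four surfaces.  It is $\frac{\sqrt3}{2}$ for the torus and $1$ for the Klein
bottle, where the metrics are flat.  Katz and Sabourau showed that it is
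$3(\sqrt2-1)\simeq1.2426$ in genus two~\cite{KS06}, and
\[
\sigma_{\mathcal D}=1+\tfrac1{12}\sqrt{169-38\sqrt{19}}=1.1527\ldots
\]
for Dyck's surface $3\RP^2$~\cite{KS15}.

It is natural to expect that $\sigma\geq\sigma_{\mathcal D}$ for every
nonpositively curved surface of Euler characteristic $\chi<0$.  For
$k\RP^2$, this was proved in \cite[Remark~4.7]{KS24} when $k\geq7$, and left
open when $k=4,5,6$.  In~\cite{KS26}, Katz and Sabourau obtained
$\sigma>1.002$ whenever $\chi<0$, which places the Klein bottle second after
the torus.

Chodosh and Vikman~\cite{CV} proved that if a closed orientable surface has
the same area as a hyperbolic metric on it, then for every $r$ its universal
cover contains a ball of radius $r$ and area at least $2\pi(\cosh r-1)$.  No
curvature assumption is needed.  Applied to $M$ or to its orientable double
cover, this gives
\begin{equation}\label{eq:CV}
\sigma(M)\geq\frac{\pi|\chi|}{2\arccosh^2(1+|\chi|)},
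\end{equation}
which raises $1.002$ to $1.011$ and settles the case $k=6$.

Our main result goes beyond both estimates; see Table~\ref{tab:compare}.

\begin{theoremABC}\label{A}
If $M$ is a nonpositively curved closed surface with $\chi(M)<0$, then
\[
\area(M)>1.06\,\sys(M)^2.
\]
Moreover, $\sigma(M)>1.154$ if $\chi(M)\leq-3$, and $\sigma(M)>1.24$ if
$\chi(M)\leq-4$.
\end{theoremABC}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
 & $4\RP^2$ & $5\RP^2$ & $6\RP^2$\\ \hline
\cite{KS26} & $1.002$ & $1.078$ & $1.148$\\ \hline
\eqref{eq:CV} & $1.011$ & $1.106$ & $1.195$\\ \hline
Theorem~\ref{A} & $1.06$ & $1.154$ & $1.24$\\ \hline
\end{tabular}
\medskip
\caption{Lower bounds for the systolic area}\label{tab:compare}
\end{table}

Since $1.154>\sigma_{\mathcal D}$, this settles the case $k=5$.  Together with
\cite{KS06} and~\cite{KS15}, it yields an optimal inequality.

\begin{theoremABC}\label{B}
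Let $M$ be a nonpositively curved closed surface with $\chi(M)<0$, not
homeomorphic to $4\RP^2$.  Then $\sigma(M)\geq\sigma_{\mathcal D}$, and the
inequality is strict unless $M$ is homeomorphic to Dyck's surface.
\end{theoremABC}

Thus the third minimal systolic area lies in $(1.06,\sigma_{\mathcal D}]$, and
it belongs either to Dyck's surface or to the \emph{Klein-double} $4\RP^2$.
We have not been able to rule out the Klein-double.

\medskip

As in~\cite{KS26}, we estimate the area of a Voronoi cell whose center is
found by averaging.  There are three ingredients.

First, we add a second-order term to the averaging inequality
of~\cite{KS24}, by means of a positivity property of the distance function.

Second, we bound the area of a disk of radius slightly greater than half the
systole.  Each edge of the Voronoi cell removes from it at most the area of a
Euclidean lens.  This refines the comparison arguments of \cite{KS06}
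and~\cite{KS26}.

Third, we show that the edges cannot all be close to the center.  The three
minimizing geodesics ending at a vertex of the cell cannot leave the center
in pairwise opposite directions.  So some of the loops they form can be
shortened, and these loops must be longer than the systole.

\medskip

In the last section, we modify the Klein-double of systolic area $1.369$
constructed in~\cite{KS26}.  This narrows the interval $[1.002,1.37]$ obtained
there from the other side as well.

\begin{theoremABC}\label{C}
The infimum of $\sigma$ over the nonpositively curved metrics on $4\RP^2$
belongs to the interval $(1.06,\,1.288)$.
\end{theoremABC}

Metrics are smooth until Section~\ref{sec:example}.  A piecewise flat metric
with cone angles at least $2\pi$ can be smoothed in nonpositive curvature with
an arbitrarily small change in $\sigma$, so allowing such metrics does not
affect the infima.

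\section{Reduction to three Euler characteristics}

From now on, $M$ has Gaussian curvature $K\leq0$, negative Euler
characteristic and unit systole.  Put
\[
n=|\chi(M)|,\qquad A=\area(M)=\sigma(M),\qquad q=\frac{2\pi n}{A}.
\]
The measure $\kappa=|K|\,d\!\area$ has total mass $2\pi n$.  For $x\in M$ and
$s\leq\frac12$, let $\kappa_x(s)$ be the $\kappa$-measure of the embedded open
disk $B(x,s)$.

In polar coordinates around a lift of $x$, the metric of the universal cover
$\bar M$ is $dr^2+J(r,\theta)^2d\theta^2$.  Here $J_{rr}=|K|J$, with $J=0$ and
$J_r=1$ at $r=0$.  Thus $J$ is convex in $r$, $J\geq r$ and $J_r/J\geq1/r$.  For
an arc $I$ of directions of angle $|I|$, we have
\begin{equation}\label{eq:sector}
\int_I J_r(s,\theta)\,d\theta=|I|+\kappa\{r<s,\ \theta\in I\}.
\end{equation}
Taking the full circle and integrating twice gives, for $s\leq\frac12$,
\begin{equation}\label{eq:disk}
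\begin{split}
\area B(x,s)&=\pi s^2+\int_0^s(s-u)\,\kappa_x(u)\,du\\
&=\pi s^2+\frac12\int_M\big(s-d(x,p)\big)_+^2\,d\kappa(p).
\end{split}
\end{equation}

The first term of the following estimate is the one used in~\cite{KS24}.

\begin{proposition}\label{prop:average}
For every $s\leq\frac12$,
\[
\frac1A\int_M\kappa_x(s)\,dx\geq\pi qs^2+\frac{\pi}{12}\,q^2s^4.
\]
\end{proposition}

Averaging \eqref{eq:disk} with $s=\frac12$, we deduce
\[
A\geq\frac\pi4+\frac{\pi^2n}{96\,A}+\frac{\pi^3n^2}{5760\,A^2}.
\]
If $n\geq5$ and $A\leq1.24$, the right-hand side exceeds $1.28$, a
contradiction.  If $n=1$, then $A\geq\sigma_{\mathcal D}$ by~\cite{KS15}.  For
the other three values of $n$, we prove the following.

\begin{theorem}\label{theo:precise}
For $n=2,3,4$, we have
\begin{equation}\label{eq:precise}
A\geq\alpha_0+\frac{\alpha_1}{A}+\frac{\alpha_2}{A^2},
\end{equation}
with the coefficients
\[
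\begin{array}{|c|c|c|c|}
\hline
n&\alpha_0&\alpha_1&\alpha_2\\ \hline
2&0.8073&0.2413&0.0286\\
3&0.7964&0.3583&0.0644\\
4&0.7855&0.4728&0.1144\\ \hline
\end{array}
\]
\end{theorem}

The right-hand side of \eqref{eq:precise} decreases with $A$.  At $A=1.06$,
$1.154$ and $1.24$ respectively, it exceeds $1.0603$, $1.1552$ and $1.2411$.
Theorem~\ref{A} follows, and so does the lower bound in Theorem~\ref{C}.

Proposition~\ref{prop:average} is proved in Section~\ref{sec:average}, and
Theorem~\ref{theo:precise} in Sections \ref{sec:voronoi}
and~\ref{sec:shortcut}.

\section{Average curvature of a disk}\label{sec:average}

Let $L_D(d)$ be the area of the intersection of two Euclidean disks of
diameter $D$ whose centers are at distance $d$.  It vanishes for $d\geq D$,
and otherwise
\begin{equation}\label{eq:lens}
L_D(d)=\int_d^D\sqrt{D^2-u^2}\,du.
\end{equation}
In the Euclidean plane, this kernel is a convolution square.  The resulting
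Cauchy--Schwarz inequality persists in nonpositive curvature.

\begin{lemma}\label{lem:positive}
For $0<D\leq\frac12$,
\[
\iint_{M\times M}L_D\big(d(p,p')\big)\,d\kappa(p)\,d\kappa(p')
\geq\Big(\frac{\pi D^2}{4}\Big)^2q^2A.
\]
\end{lemma}

\begin{proof}
For $z\in B_p=B(p,\frac D2)$, let $j_p(z)\geq1$ be the Jacobian of $\exp_p$ at
the shortest preimage of $z$.  Set $G_p=j_p^{-1/2}$ on $B_p$, and $G_p=0$
elsewhere.  Then
\[
\int_MG_p=\int_{|v|<D/2}j_p(\exp_pv)^{1/2}\,dv\geq\frac{\pi D^2}{4}.
\]

Suppose that $B_p$ meets $B_{p'}$.  Given a lift $\bar p$ of $p$, exactly one
lift $\bar p'=\exp_{\bar p}w$ of $p'$ lies at distance less than $\frac12$ from
it, and $|w|=d(p,p')$.  The integral of $1/j_p$ over $B_p\cap B_{p'}$ is the
Euclidean area of
\[
\{v:\ |v|<D/2,\ d(\exp_{\bar p}v,\bar p')<D/2\}.
\]
As $\exp_{\bar p}$ does not decrease distances, every such $v$ satisfies
$|v-w|<D/2$.  So this area is at most $L_D(d(p,p'))$.  The same holds with $p$
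and $p'$ exchanged, whence
\[
\int_MG_pG_{p'}\leq\frac12\int_{B_p\cap B_{p'}}
\Big(\frac1{j_p}+\frac1{j_{p'}}\Big)\leq L_D\big(d(p,p')\big).
\]
Now apply $\int_MF^2\geq\frac1A\big(\int_MF\big)^2$ to
$F=\int G_p\,d\kappa(p)$, and recall that $\kappa(M)=qA$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
It is classical that the truncated square is a mixture of the kernels $L_D$;
see~\cite{Gn}.  Explicitly,
\[
(s-d)_+^2=\int_0^sL_D(d)\,\frac{4s\,dD}{\pi D\sqrt{s^2-D^2}}.
\]
Indeed, both sides and their first derivatives vanish at $d=s$, and for
$0<d<s$ the second derivative of the right-hand side is
\[
\frac{4sd}{\pi}\int_d^s\frac{dD}{D\sqrt{(D^2-d^2)(s^2-D^2)}}=2.
\]
Lemma~\ref{lem:positive} therefore gives
\[
\iint\big(s-d(p,p')\big)_+^2\,d\kappa\,d\kappa
\geq q^2A\,\frac{\pi s}{4}\int_0^s\frac{D^3\,dD}{\sqrt{s^2-D^2}}
=\frac{\pi}{6}\,q^2s^4A.
\]
By Fubini's theorem, $\int_M\kappa_x(s)\,dx=\int_M\area B(p,s)\,d\kappa(p)$.  The
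second line of \eqref{eq:disk} completes the proof.
\end{proof}

\section{Voronoi graph and Euclidean lenses}\label{sec:voronoi}

\subsection{The Voronoi graph}

Fix $x\in M$ and write $t=d(x,\cdot)$.  Let $\Gamma$ be the set of points joined
to $x$ by at least two minimizing geodesics.  It is the projection of the
boundary of the Voronoi cell of a lift of $x$.  Its complement is an open
disk, and $t\geq\frac12$ on $\Gamma$.

Near a point with $m$ minimizing geodesics, $t$ is the minimum of $m$ smooth
functions with distinct unit gradients.  No three distinct unit vectors lie on
a line, so exactly $m$ smooth arcs of $\Gamma$ issue from this point.  Hence
$\Gamma$ is a finite graph, whose vertices are the points with $m\geq3$.

We make $\Gamma$ trivalent as follows.  If $m>3$, label the corners of an
abstract $m$-gon by the $m$ geodesics, in their cyclic order at the vertex, and
triangulate it by diagonals.  Count each triangle as a vertex, and each
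diagonal as an edge reduced to a point.  Every vertex now carries three
minimizing geodesics, and every point of an edge carries two.  As in \cite{Bav}
and~\cite{KS26}, Euler's formula shows that there are
\begin{equation}\label{eq:count}
2n+2\ \text{ vertices}\qquad\text{and}\qquad3n+3\ \text{ edges}.
\end{equation}

Parametrize a nondegenerate edge by arclength $\ell$, and write
$dt/d\ell=\sin\psi$ with $|\psi|<\frac\pi2$.  Let $\theta_1,\theta_2$ be the
directions at $x$ of the two geodesics.  Put $J_i=J(t,\theta_i)$ and
$k_i=J_r(t,\theta_i)/J_i\geq1/t$.  Then
\begin{equation}\label{eq:ode}
J_i\,\Big|\frac{d\theta_i}{d\ell}\Big|=\cos\psi,\qquad
\frac{d\psi}{d\ell}=\frac{k_1+k_2}{2}\,\cos\psi.
\end{equation}
For the second formula, differentiate the two distance functions twice along
the edge and add the results.  Their gradients have opposite normal components,
so the terms containing the curvature of the edge cancel.  This leaves
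$2\,d^2t/d\ell^2=(k_1+k_2)\cos^2\psi$.

In particular, $t$ attains its minimum $t_e$ on a closed edge $e$ at a unique
point, which we call the \emph{lowest point}.  It divides $e$ into two
\emph{half-edges}, possibly reduced to points.  Orient them away from the lowest
point, so that $\psi\geq0$.  By \eqref{eq:ode} and $k_i\geq1/t$, the function
$t\cos\psi$ is nonincreasing along a half-edge.  Therefore
\begin{equation}\label{eq:psi}
\psi\geq\arccos(t_e/t).
\end{equation}
The two arcs of directions swept out by $\theta_1$ and $\theta_2$ are the
\emph{shadows} of the half-edge.  The shadows of all the half-edges cover the
circle of directions at $x$ and have disjoint interiors.

\subsection{Area of a disk of radius greater than $\frac12$}

Fix $R>\frac12$ and set
\[
\Lambda(t)=L_{2R}(2t),\qquad U=\{z\in M:\ d(x,z)>R\}.
\]

\begin{proposition}\label{prop:lens}
We have
\[
\area(M\setminus U)\geq\pi R^2
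+\int_0^R(R-s)\,\kappa_x\big(\min(s,\tfrac12)\big)\,ds-\sum_e\Lambda(t_e).
\]
\end{proposition}

\begin{proof}
Let $\tilde J$ be the $C^1$ function equal to $J$ for $r\leq\frac12$ and affine
in $r$ for $r\geq\frac12$.  By convexity, $\tilde J\leq J$ and
$\tilde J_r\leq J_r$.  By \eqref{eq:sector}, the first two terms of our bound
add up to $\iint_{r<R}\tilde J\,dr\,d\theta$.  It suffices to prove that the
part $X$ of this integral lying beyond a given half-edge of $e$, over its two
shadows, is at most $\frac12\Lambda(t_e)$.

We may assume that the half-edge is nondegenerate and that $t_e<R$.  Let
$[t_e,t_1]$ be the range of $t$ on its portion where $t\leq R$.  On this portion,
\[
\int_t^R\tilde J(r,\theta_i)\,dr\leq
J_i\Big((R-t)+\frac{k_i}{2}(R-t)^2\Big).
\]
Adding the contributions of the two shadows and using \eqref{eq:ode}, we get
\[
X\leq\int2(R-t)\cot\psi\,dt+\int(R-t)^2\,d\psi.
\]
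Put $f(\psi)=\psi+\cot\psi$.  Since $0\leq\psi<\frac\pi2$, an integration by
parts gives
\[
X\leq\int_{t_e}^{t_1}2(R-t)f(\psi)\,dt+\frac\pi2(R-t_1)^2.
\]
On $(0,\frac\pi2]$, the function $f$ is decreasing and at least $\frac\pi2$.  So
\eqref{eq:psi} implies
\[
X\leq\int_{t_e}^R2(R-t)\,f\big(\arccos(t_e/t)\big)\,dt.
\]
The last integral equals
\[
\tfrac12\Lambda(t_e)=R^2\arccos(t_e/R)-t_e\sqrt{R^2-t_e^2}.
\]
Indeed, as functions of $R$, both vanish with their first derivatives at
$R=t_e$, and both have second derivative $2f(\arccos(t_e/R))$.
\end{proof}

\section{Shortcuts near the center}\label{sec:shortcut}

The bound $t_e\geq\frac12$ only uses loops based at $x$.  We improve it by letting
the loops move off $x$.  Fix the constants
\begin{gather*}
\lambda=0.025,\qquad R=\tfrac12+\lambda,\qquad r_0=6\lambda=0.15,\\
\Lambda_0=0.01081,\qquad c=1.132,\qquad\beta=0.76.
\end{gather*}

\subsection{Cutting a corner}

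For a set $I$ of directions at $x$, let
$\mu(I)=\frac1{r_0}\int_IJ(r_0,\theta)\,d\theta$.  By \eqref{eq:sector}, the total
mass of $\mu$ is $2\pi+\hat\kappa_x$, where
\[
\hat\kappa_x=\frac1{r_0}\int_0^{r_0}\kappa_x(s)\,ds.
\]

\begin{lemma}\label{lem:cut}
Suppose that two distinct minimizing geodesics from $x$ to $z$ have their initial
directions in an arc $I$ with $\mu(I)\leq\pi-a$, where $0<a\leq\pi$.  Then
\[
t(z)\geq\tfrac12+r_0\big(1-\cos\tfrac a2\big).
\]
\end{lemma}

\begin{proof}
We may assume that the two directions are the endpoints of $I$.  Note that
$|I|\leq\mu(I)<\pi$.  Lift the geodesics to rays from a common point $\bar x$, and
let $\delta(s)$ be the distance between their points at distance $s$ from
$\bar x$.  The triangle spanned by $\bar x$ and these two points lies in the convex
sector $\{r\leq s,\ \theta\in I\}$.  By the Gauss--Bonnet formula and
\eqref{eq:sector}, its two angles $\varphi_1,\varphi_2$ away from $\bar x$ satisfy
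\[
\varphi_1+\varphi_2\geq\pi-\vartheta(s),\qquad\text{where }\
\vartheta(s)=\int_IJ_r(s,\theta)\,d\theta.
\]
The first variation formula yields
\[
\delta'(s)=\cos\varphi_1+\cos\varphi_2\leq2\cos\frac{\varphi_1+\varphi_2}{2}
\leq2\sin\frac{\min(\vartheta(s),\pi)}{2}.
\]
The last expression is concave and nondecreasing in $\vartheta$, and the mean of
$\vartheta$ on $[0,r_0]$ is $\mu(I)$.  By Jensen's inequality,
$\delta(r_0)\leq2r_0\cos\frac a2$.  The lifted geodesics end at distinct lifts of
$z$, so $1\leq\delta(r_0)+2(t(z)-r_0)$.
\end{proof}

Set $\xi(a)=6(1-\cos\frac a2)$.

\begin{lemma}\label{lem:tripod}
There are numbers $a_h\in[0,\pi]$, indexed by the half-edges, and $b_y\leq\pi$,
indexed by the vertices, with the following properties:
\begin{enumerate}
\item $t_e\geq\frac12+\lambda\,\xi(a_h)$ if $h$ is a half-edge of $e$;
\item the sum of $a_h$ over the three half-edges at $y$ is at least $b_y$;
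\item $\sum_yb_y=2\pi n-(2n+3)\hat\kappa_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three geodesics carried by $y$ divide the circle of directions at $x$ into three
arcs.  A half-edge $h$ at $y$ carries two of these geodesics, and so determines one
of the arcs.  Let $I_h$ be the union of this arc with the two shadows of $h$.  It is
connected, and it contains the directions of the two geodesics ending at the lowest
point of the edge.  Put $a_h=(\pi-\mu(I_h))_+$.  Then (1) follows from
Lemma~\ref{lem:cut}, or from $t_e\geq\frac12$ when $a_h=0$.

Let $\mu_y$ be the total measure of the six shadows of the half-edges at $y$.  The
sum in (2) is at least $3\pi-(2\pi+\hat\kappa_x)-\mu_y$, so we take
$b_y=\pi-\hat\kappa_x-\mu_y$.  Since $\sum_y\mu_y=2\pi+\hat\kappa_x$, property (3)
follows from \eqref{eq:count}.
\end{proof}

\subsection{Total area of the lenses}

By \eqref{eq:lens}, we have $\Lambda(t)\leq\frac83\sqrt{2R}\,(R-t)_+^{3/2}$.  Our
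constants therefore satisfy
\begin{equation}\label{eq:constants}
\Lambda(\tfrac12+\lambda u)\leq\Lambda_0(1-u)_+^{3/2},\qquad
0.18\,\Lambda_0\leq\pi\lambda^2,\qquad 3c-\beta\pi\geq1.
\end{equation}

\begin{lemma}\label{lem:line}
For $a\in[0,\pi]$,
\[
\big(1-\xi(a)\big)_+^{3/2}-0.18\,\big(\xi(a)-1\big)_+^2\leq c-\beta a.
\]
\end{lemma}

\begin{proof}
Let $g(a)$ be the left-hand side plus $\beta a$.  Let $a_1=2\arccos\frac56<1.172$, so
that $\xi(a_1)=1$.

On $[0,a_1)$, the sign of $g''$ is that of $9+15\cos\frac a2-27\cos^2\frac a2$.  Hence
$g$ is concave up to a point $a_2\simeq0.81$, and convex on $[a_2,a_1]$.  We have
$g(0.357)<1.1318$ and $|g'(0.357)|<10^{-4}$, so $g<c$ on $[0,a_2]$.  As
$g(a_1)=\beta a_1<0.9$, the same holds on $[a_2,a_1]$.

On $[a_1,\pi]$, the function $\xi-1$ is nonnegative and convex, so $g$ is concave.
There $g<c$ follows from $g(1.66)<1.1$ and $|g'(1.66)|<0.003$.
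\end{proof}

The sum in Lemma~\ref{lem:tripod}(2) might be concentrated on one half-edge, leaving
the other two lenses large.  In that case the first edge is far from $x$, and we
recover the loss in $U$.

\begin{proposition}\label{prop:sum}
We have
\[
\sum_e\Lambda(t_e)\leq\area(U)
+\Lambda_0\Big(3c(n+1)-\beta\pi n+\frac\beta2(2n+3)\hat\kappa_x\Big).
\]
\end{proposition}

\begin{proof}
Give each half-edge $h$ of $e$ the weight $w_h=\Lambda(t_e)/\Lambda_0\in[0,1]$.  Call
$e$ and its half-edges \emph{high} if $t_e>R$; their weight is zero.  By
Lemma~\ref{lem:tripod}(1), Lemma~\ref{lem:line} and \eqref{eq:constants},
\begin{equation}\label{eq:weight}
w_h\leq c-\beta a_h+\frac{\pi(t_e-R)_+^2}{\Lambda_0}.
\end{equation}
Define the excess of a vertex $y$ by
\[
\varepsilon_y=\sum_{h\text{ at }y}w_h-(3c-\beta b_y).
\]
Suppose that $j$ of the half-edges at $y$ are high.  Since
$3c-\beta b_y\geq3c-\beta\pi\geq1$, we have
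\begin{equation}\label{eq:j}
\varepsilon_y\leq2-j.
\end{equation}
Moreover, \eqref{eq:weight} and Lemma~\ref{lem:tripod}(2) show that
$\varepsilon_y\leq0$ if $j=0$, and that $\varepsilon_y\leq\pi(t_e-R)^2/\Lambda_0$ if
$j=1$ and $e$ is the high edge at $y$.

Let $C$ be a connected component of the graph formed by the high edges, and put
\[
\rho_C=\min\big(\tfrac12,\ \max_{e\subseteq C}t_e-R\big).
\]
Each vertex of valence one in $C$ has excess at most
$\min(1,\pi\rho_C^2/\Lambda_0)$.  As $C$ is connected, the number of these vertices
exceeds the number of vertices of valence three by at most two.  By \eqref{eq:j},
vertices of valence two and three have excess at most $0$ and $-1$ respectively.
Hence
\[
\sum_{y\in C}\varepsilon_y\leq\frac{2\pi\rho_C^2}{\Lambda_0}.
\]

The component of $U$ containing $C$ contains an open disk of radius $\rho_C$, whose
area is at least $\pi\rho_C^2$ by \eqref{eq:disk}.  Furthermore, distinct components
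$C$ lie in distinct components of $U$.  Indeed, moving away from $x$ along minimizing
geodesics retracts $U$ onto $U\cap\Gamma$, and a path in $U\cap\Gamma$ can only
traverse high edges.  It follows that
$\sum_y\varepsilon_y\leq2\area(U)/\Lambda_0$.  On the other hand,
\[
\sum_y\varepsilon_y=\frac2{\Lambda_0}\sum_e\Lambda(t_e)-3c(2n+2)+\beta\sum_yb_y,
\]
and we conclude by Lemma~\ref{lem:tripod}(3).
\end{proof}

\subsection{Averaging over the center}

\begin{proof}[Proof of Theorem~\ref{theo:precise}]
Put $\gamma=\frac12\beta\Lambda_0(2n+3)$.  By Propositions \ref{prop:lens}
and~\ref{prop:sum}, every $x\in M$ satisfies
\begin{multline*}
A\geq\pi R^2-\Lambda_0\big(3c(n+1)-\beta\pi n\big)\\
+\int_0^R(R-s)\,\kappa_x\big(\min(s,\tfrac12)\big)\,ds
-\frac\gamma{r_0}\int_0^{r_0}\kappa_x(s)\,ds.
\end{multline*}
For $n\leq4$, we have $\gamma/r_0<0.31<R-r_0$.  Thus $\kappa_x(s)$ appears with a
nonnegative total weight for every $s$.  We may then average over $x$ and apply
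Proposition~\ref{prop:average}.  With $m_k=\int_0^R(R-s)\min(s,\frac12)^k\,ds$, the
result is
\begin{multline*}
A\geq\pi R^2-\Lambda_0\big(3c(n+1)-\beta\pi n\big)\\
+\frac{2\pi^2n}{A}\Big(m_2-\frac{\gamma r_0^2}{3}\Big)
+\frac{\pi^3n^2}{3A^2}\Big(m_4-\frac{\gamma r_0^4}{5}\Big).
\end{multline*}
Here $\pi R^2>0.8659$, $m_2=0.006328125$, $m_4>0.0006966$ and
$\gamma=0.0041078\,(2n+3)$.  Substituting $n=2,3,4$ and rounding down gives the stated
coefficients.
\end{proof}

\section{A twisted metric on the Klein-double}\label{sec:example}

The Klein-double of \cite[\S5]{KS26} is glued from four hexagons and a cylinder.  We
keep this pattern, but attach the cylinder with a half twist.  This allows a much
shorter cylinder, and we adjust the hexagons accordingly.

\begin{proposition}\label{prop:example}
There is a piecewise flat metric on $4\RP^2$ with all cone angles greater than $2\pi$,
unit systole and area less than $1.288$.
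\end{proposition}

This will complete the proof of Theorem~\ref{C}.

\subsection{Hexagons and a twisted cylinder}

Let
\[
\omega=25^\circ,\qquad\rho=\frac1{4\cos\omega}=0.27584\ldots,\qquad
h=\frac{2-\cos\omega}{8\sin\omega}=0.32348\ldots
\]
Let $H$ be the hexagon with vertices $(\pm\frac18,\pm h)$ and $(\pm\rho,0)$ in the
$(u,v)$-plane.  Its four slanted sides are at distance $\frac14$ from the origin, so it
contains the disk of radius $\frac14$.

Take copies $H_i$ of $H$, for $i\in\Z/4\Z$.  Using $(u,v)\mapsto(-u,v)$, glue the upper
right side of $H_i$ to the upper left side of $H_{i+1}$, and the lower left side of
$H_i$ to the lower right side of $H_{i+1}$.  We obtain an orientable surface $Y$ with
$\chi(Y)=-2$ and two boundary circles of length $1$.  The central symmetries of the
hexagons define an isometric involution $\iota$ of $Y$.

Parametrize the upper and lower boundary circles by $\R/\Z$, giving both points
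$\pm(u,h)$ of $H_i$ the coordinate $\frac i4+u$.  Attach the flat cylinder
$\mathcal C=\R/\Z\times[0,\frac14]$ by gluing $(p,0)$ to the upper point $p$, and
$(p,\frac14)$ to the lower point $p+\frac12$.  The two parametrizations induce the same
orientation of $Y$, so the closed surface $M=Y\cup\mathcal C$ is nonorientable.  Hence
it is homeomorphic to $4\RP^2$.

There are two cone points of angle $4(\pi-2\omega)=520^\circ$ and eight of angle
$2\pi+2\omega=410^\circ$.  Thus $M$ is locally CAT(0), the circles of $\partial Y$ are
geodesic, and
\[
\area(M)=8h\big(\rho+\tfrac18\big)+\tfrac14=1.2873\ldots
\]

\subsection{The systole}

The circles of $\mathcal C$ have length $1$.  Proposition~\ref{prop:example} therefore
follows from the next lemma.  We use two standard facts about CAT(0) spaces: the distance
function is convex, and a closed geodesic in a quotient minimizes length in its free
homotopy class; see \cite[II.2.2, II.6.8]{BH}.

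\begin{lemma}
Every closed geodesic of $M$ has length at least $1$.
\end{lemma}

\begin{proof}
The horizontal diagonals of the hexagons form a graph $S$ with two vertices and four
edges, onto which $Y$ retracts.  The complement $Y\setminus S$ consists of two collars,
and the distance from $\partial Y$ to $S$ is $h$.  Each edge of $S$ is crossed by a
rectangle $[-\frac18,\frac18]\times[-h,h]$ of width $\frac14$ joining the two boundary
circles.

Consider first a closed geodesic contained in $Y$.  It is homotopic to a cyclically
reduced edge loop of $S$, with an even number of edges.  If there are at least four, the
geodesic crosses the rectangles at least four times, and has length at least $1$.  If
there are two, the corresponding deck transformation is the product of two lifts of
$\iota$, which are half-turns about the centers of two distinct hexagons of the universal
cover.  Its translation length is twice the distance between these centers, so it is at
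least $1$.

Any other closed geodesic is a circle of $\mathcal C$ or crosses $\mathcal C$.  Between
consecutive crossings it follows an essential arc of $Y$.  Such an arc meets $S$ and has
length at least $2h$.  Since $4h>1$, we may assume that there is exactly one crossing.
The arc in $Y$ then lifts to a path from an upper to a lower boundary line of the
universal cover of $Y$.  The collars of these two lines are bounded by two lines in the
tree covering $S$.

If the lines in the tree are disjoint, the path crosses both collars, as well as a
rectangle whose interior meets neither of them.  The geodesic then has length at least
$2h+\frac14+\frac14>1$.

Otherwise the two lines share an edge, because upper and lower collars alternate around
each four-valent vertex.  The arc is then homotopic, with endpoints on $\partial Y$, to
the vertical axis of some $H_i$.  Let $d(p,p')$ be the distance between points of the two
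boundary lines, with coordinates measured from the ends of this axis.  The length of the
geodesic is
\[
\ell(\tau)=\min_{p,p'\in\R}\Big(d(p,p')+\sqrt{(\tau+p'-p)^2+\tfrac1{16}}\Big)
\]
for some $\tau\in\frac12+\Z$.  The function $d$ is convex, and it is symmetric thanks to
$\iota$.  So $\ell$ is convex and even on $\R$, and $\ell(\tau)\geq\ell(\frac12)$.

For $\tau=\frac12$, consider the loop formed by the segment $u=\frac18$ of $H_i$ and a
segment of $\mathcal C$ with horizontal displacement $\frac14$.  At each of its two cone
points, it makes angles of $225^\circ$ and $185^\circ$ on its two sides.  It is therefore a
closed geodesic, and
\[
\ell(\tfrac12)=2h+\tfrac{\sqrt2}{4}>1.0005.\qedhere
\]
\end{proof}

\end{document}
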